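\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,indentfirst}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ga}{\mathbb{G}^{aut}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tP}{\widetilde{P}}
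\newcommand{\tT}{\widetilde{T}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notaz}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf The quantum automorphism group of a lexicographic product of quantum graphs}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $X=(B,\psi,d)$ and $Y=(B',\psi',d')$ be finite quantum graphs, that is, finite dimensional C*-algebras with a faithful state and an arbitrary linear operator. We prove that the quantum automorphism group of the lexicographic product $X[Y]$ is the free wreath product $\Ga(Y)\wr_*\Ga(X)$, unless there is a scalar $k$ such that $X$ has $k$-twins and $Y$ is $k$-disconnected. When $\psi$ is a $\delta$-form, the formula always fails in this exceptional case. This extends Sabidussi's theorem to quantum graphs, with no assumption of traciality, symmetry, regularity or absence of loops. We also show that, for a general state $\psi$, the exceptional case contains an undecidable problem.
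\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The lexicographic product $X[Y]$ of two finite graphs is built by placing a copy of $Y$ over each vertex of $X$ and by joining two copies completely when the corresponding vertices are adjacent. Its automorphism group contains the wreath product $\mathrm{Aut}(Y)\wr\mathrm{Aut}(X)$. Sabidussi \cite{sab59,sab61} proved that there are exactly two obstructions to equality: either $X$ has two vertices with the same neighbours (\emph{twins}) and $Y$ is disconnected, or the same happens for the complements. Dobson and Morris \cite{dm09} extended the criterion to coloured directed graphs, with one obstruction for each colour.

The quantum version of this problem starts with the quantum automorphism groups of Wang \cite{wan98} and with the free wreath product of Bichon \cite{bic04}, which describes the quantum symmetries of a disjoint union of copies of a connected graph. Banica and Bichon obtained the formula
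$$\Ga(X[Y])\cong\Ga(Y)\wr_*\Ga(X)\eqno{(\star)}$$
for a coloured version of the product in \cite{bb07a}, and for the product itself under a spectral condition in \cite{bb07b}. Chassaniol \cite{cha16} proved that, for regular graphs, $(\star)$ is equivalent to Sabidussi's conditions. The regularity assumption was removed by \'Arnad\'ottir, van Dobben de Bruyn, Kar, Roberson and Zeman \cite{adkrz24}, which settled the problem for classical simple graphs.

In \cite{fp16}, Fima and Pittau called \emph{finite quantum graph} a triple $(B,\psi,d)$ made of a finite dimensional C*-algebra, a faithful state and any operator $d\in\cL(B)$, and they defined the free wreath product by $\Ga(B,\psi,d)$, with the aim of unifying the formulas of type $(\star)$. Their main theorem identifies $\Ga(B',\psi')\wr_*\Ga(B,\psi,d)$ with a quantum group of symmetries of $B\ot B'$ which preserve the subalgebra $B\ot1$. It concerns $\delta$-forms on algebras of dimension at least $4$, and the graph $Y$ has no edges. Tarrago and Wahl \cite{tw18} then showed that, for centrally ergodic actions preserving the Markov trace, free wreath products correspond to free products of planar algebras, and Fima and Troupel \cite{ft25} extended the construction to all state preserving actions. In these works the invariance of $B\ot1$ is part of the construction. The content of a Sabidussi theorem is to decide when this invariance is forced by the adjacency operator of the product. To our knowledge, no such criterion was available for noncommutative $B$ or $B'$, nor for the quantum symmetries of classical directed or weighted graphs.

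In this paper, we solve the problem for arbitrary operators $d$ and $d'$. Let $J_{B'}$ be the projection of $B'$ onto the scalars and put
$$X[Y]=(B\ot B',\ \psi\ot\psi',\ d\ot J_{B'}+\id\ot d').$$
Given $k\in\C$, we say that $X$ \emph{has $k$-twins} if the ranges of $d+k$ and $(d+k)^*$ lie in a proper unital $*$-subalgebra which is stable under the modular group. We say that $Y$ is \emph{$k$-disconnected} if $d'-kJ_{B'}$ commutes with the left and right multiplications by a nontrivial projection of the centralizer of $\psi'$. Our main result (Theorem \ref{main}) reads as follows.

\medskip
\noindent\emph{If there is no $k\in\C$ such that $X$ has $k$-twins and $Y$ is $k$-disconnected, then $(\star)$ holds through the canonical morphism. If $\psi$ is a $\delta$-form, this condition is also necessary.}
\medskip

The proof in \cite{adkrz24} separates the edges inside a copy of $Y$ from the other ones by counting triangles modulo the number of vertices of $Y$. Neither vertices nor integrality are available here. We replace this count by Liouville's theorem and by a positivity argument for two commuting averaging maps.

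Section 1 fixes the notations. In Section 2 we prove, for all finite quantum graphs, that $\Ga(Y)\wr_*\Ga(X)$ is the stabilizer of $B\ot1$ in $\Ga(X[Y])$; this step extends the theorem of Fima and Pittau by their own method. Twins and connectedness are discussed in Section 3. The two following sections are the core of the paper. In Section 4 we show that every quantum symmetry of $X[Y]$ fixes the in- and out-degrees of $Y$. From this we deduce, in Section 5, that $d'$ commutes, up to operators of rank two, with the elements of $B'$ which occur in the orbit of $B\ot1$.

The main theorem is proved in the last section. There we also derive Sabidussi's criterion, in its original wording, for quantum adjacency matrices, and we compute $\Ga(X[Y])$ for a family of products which violate it. Finally, we show that the assumption on $\psi$ in the converse cannot be dropped: without it, deciding whether $(\star)$ holds is at least as hard as deciding quantum isomorphism of graphs.

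%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We collect here what we need about finite dimensional C*-algebras, their quantum symmetries and free wreath products. For the general theory of compact quantum groups we refer to \cite{nt13}.

\begin{notaz}
Let $\cO$ be a unital C*-algebra and let $H,K$ be finite dimensional Hilbert spaces. For unitaries $v\in\cL(H)\ot\cO$ and $w\in\cL(K)\ot\cO$ we write $v\ot w=v_{13}w_{23}$, and $\Hom(v,w)$ is the space of all $S\in\cL(H,K)$ with $(S\ot1)v=w(S\ot1)$. We usually write $S$ for $S\ot1$, and $k$ for $k\,\id$ when $k\in\C$.
\end{notaz}

Let $B=\bigoplus_jM_{n_j}(\C)$ and let $\psi=\Tr(Q\,\cdot)$ be a faithful state, with $Q=\bigoplus_jQ_j$. We view $B$ as a Hilbert space for $\langle x,y\rangle=\psi(y^*x)$. The multiplication and the unit are denoted by $m_B$ and $\eta_B$, and $J_B=\eta_B\eta_B^*$ is the projection $x\mapsto\psi(x)1$. Put $\nabla(x)=QxQ^{-1}$, so that the modular group is $\sigma_t=\nabla^{it}$. The operators of left and right multiplication satisfy
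$$L_x^*=L_{x^*},\qquad R_x^*=R_{\nabla(x^*)}.$$
It follows that $m_B^*$ is a $B$-bimodule map. For any orthonormal basis $(b_i)$ of $B$ one has
\begin{equation}\label{index}
m_Bm_B^*=\sum_iL_{b_i}L_{b_i}^*=\sum_iR_{b_i}R_{b_i}^*=L_z,\qquad\text{where }z=\bigoplus_j\Tr(Q_j^{-1})1_{n_j}.
\end{equation}
The state $\psi$ is a \emph{$\delta$-form} when the central element $z$ is the scalar $\delta$. In any case, $\psi(z)^{-1}\psi(z\,\cdot)$ is a $\delta$-form, with $\delta=\psi(z)$.

The \emph{centralizer} of $\psi$ is the commutant of $Q$ in $B$. A subspace of $B$ will be called \emph{modular} if it is stable under all the $\sigma_t$.

\begin{remark}\label{masa}
If $C\subset B$ is a modular unital $*$-subalgebra, then $\sigma_t|_C=\Ad(e^{ith})$ for some $h=h^*\in C$, because $C$ is finite dimensional. Hence $C$ has a maximal abelian $*$-subalgebra which is contained in the centralizer. In particular, $1$ is a sum of minimal projections of $C$ lying in the centralizer.
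\end{remark}

\begin{deff}[\cite{fp16}]
A \emph{finite quantum graph} is a triple $X=(B,\psi,d)$ with $(B,\psi)$ as above and $d\in\cL(B)$. A \emph{quantum symmetry} of $X$ is a unitary $u\in\cL(B)\ot\cO$ such that
$$m_B\in\Hom(u\ot u,u),\qquad\eta_B\in\Hom(1,u),\qquad d\in\End(u).$$
The universal quantum symmetry is the fundamental representation of a compact quantum group, denoted by $\Ga(X)$. For $d=0$ we write $\Ga(B,\psi)$.
\end{deff}

By Tannaka--Krein duality \cite{wor88}, every intertwiner between tensor powers of the fundamental representation of $\Ga(X)$ is obtained from $\id$, $m_B$, $\eta_B$ and $d$ by taking tensor products, adjoints, compositions and linear combinations \cite[Proposition 2.5]{fp16}.

To a quantum symmetry $u$ we associate the map $\alpha:B\to B\ot\cO$, $\alpha(x)=u(x\ot1)$. The relations on $m_B$ and $\eta_B$ say that $\alpha$ is a unital homomorphism. Therefore
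\begin{equation}\label{left}
uL_xu^*=(L\ot\id)(\alpha(x))\qquad(x\in B),
\end{equation}
and $\alpha$ preserves the involution. An operator $S$ is in $\End(u)$ if and only if $\alpha S=(S\ot\id)\alpha$.

Assume that $u$ is also a representation of a compact quantum group. A subspace $H\subset B$ is \emph{invariant} if $\alpha(H)\subset H\ot\cO$; equivalently, its orthogonal projection is in $\End(u)$. For an arbitrary subspace $H$, coassociativity shows that $\{x\,|\,\alpha(x)\in H\ot\cO\}$ is the largest invariant subspace contained in $H$. Likewise, the elements $(\id\ot\omega)\alpha(x)$, with $x\in H$ and $\omega\in\cO^*$, span the smallest invariant subspace containing $H$. An element $x$ is \emph{fixed} if $\alpha(x)=x\ot1$. The following lemma is well known.

\begin{lemma}\label{modular}
The algebra $\End(u)$ is stable under $S\mapsto\overline S$, where $\overline S(x)=S(x^*)^*$, and under $S\mapsto\sigma_tS\sigma_{-t}$. Consequently, each $\sigma_t$ permutes the invariant subspaces, and the fixed elements form a modular unital $*$-subalgebra which is stable under $\End(u)$.
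\end{lemma}

\begin{proof}
The first assertion holds because $\alpha$ preserves the involution. If $j$ is the antilinear map $x\mapsto x^*$, then $\overline S=jSj$, $j^*j=\nabla$ and $jj^*=\nabla^{-1}$. Taking twice the conjugate and the adjoint, we see that $\End(u)$ is stable under $S\mapsto\nabla S\nabla^{-1}$. This map is diagonalizable with positive eigenvalues, so $\End(u)$ is stable under its imaginary powers. For the last assertion, note that the fixed elements are the $S(1)$ with $S\in\End(u)$.
\end{proof}

\begin{deff}[{\cite[Definition 2.6]{fp16}}]\label{defwr}
Let $\G$ be a compact quantum group and $X=(B,\psi,d)$. The C*-algebra of the compact quantum group $\G\wr_*\Ga(X)$ is universal for a family of unitaries $a(\pi)$ on $B\ot H_\pi$, indexed by $\pi\in\irr(\G)$, such that $\eta_B\in\Hom(1,a(1_\G))$, $d\in\End(a(1_\G))$ and
$$(m_B\ot S)\Sigma_{23}\in\Hom(a(\pi)\ot a(\pi'),a(\pi''))\qquad\text{for all }S\in\Hom(\pi\ot\pi',\pi'').$$
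Here $\Sigma_{23}$ exchanges the second and third legs. The comultiplication is the one for which all the $a(\pi)$ are representations.
\end{deff}

As in \cite[Proposition 8.1]{fp16}, a unitary representation $v=\sum_iS_i\pi_iS_i^*$ of $\G$, decomposed into irreducibles by isometries $S_i$, gives a unitary representation $a(v)=\sum_i(\id\ot S_i)a(\pi_i)(\id\ot S_i^*)$. For all $v,w$ and $S\in\Hom(v,w)$ one has
\begin{equation}\label{functor}
\id_B\ot S\in\Hom(a(v),a(w)),\qquad(m_B\ot\id)\Sigma_{23}\in\Hom(a(v)\ot a(w),a(v\ot w)).
\end{equation}
No assumption on $\psi$ is needed for this. Indeed, after compression by the isometries, the first relation reduces to Schur's lemma and the second one to Definition \ref{defwr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lexicographic product of two finite quantum graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we define $X[Y]$ and we realize the free wreath product as a quantum subgroup of $\Ga(X[Y])$. From now on $X=(B,\psi,d)$ and $Y=(B',\psi',d')$ are arbitrary finite quantum graphs.

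\begin{deff}
The \emph{lexicographic product} of $X$ and $Y$ is $X[Y]=(A,\psi\ot\psi',D)$, where
$$A=B\ot B',\qquad D=d\ot J_{B'}+\id_B\ot d'.$$
\end{deff}

This operation is associative. In the language of operator bimodules, lexicographic products of quantum graphs were considered by de Santiago and McNamara \cite{dsm24} in connection with chromatic numbers.

\begin{example}\label{classical}
Let $B=\C^r$ and $B'=\C^n$ carry the uniform states. Suppose that $d$ and $nd'$ are the adjacency matrices of two graphs, possibly directed or weighted. Since $nJ_{B'}$ is the matrix of ones, $nD$ is the adjacency matrix of their usual lexicographic product. The factors $n$ have no effect on the quantum automorphism groups.
\end{example}

\begin{notaz}
We write $J'=J_{B'}$. We denote by $\iota:B\to A$ the isometry $x\mapsto x\ot1$ and by $E=\iota\iota^*=\id\ot J'$ the projection onto $B\ot1$. With $T=\id\ot d'$ we have $D=\iota d\iota^*+T$.
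\end{notaz}

The proof of the next result follows the scheme of \cite[Theorem 8.2]{fp16}, which treats the case where $d'=0$ and the states are $\delta$-forms. See also \cite{tw18} for the tracial, centrally ergodic case.

\begin{theorem}\label{stabilizer}
Let $U$ and $u$ be the fundamental representations of $\Ga(X[Y])$ and $\Ga(Y)$. There is a surjective $*$-homomorphism
$$\Pi:C(\Ga(X[Y]))\longrightarrow C(\Ga(Y)\wr_*\Ga(X)),\qquad(\id\ot\Pi)(U)=a(u),$$
which intertwines the comultiplications. Its kernel is the closed two-sided ideal $I$ generated by the relation $E\in\End(U)$. In particular, $\Pi$ is an isomorphism if and only if $B\ot1$ is invariant under $\Ga(X[Y])$.
\end{theorem}

\begin{proof}
By \eqref{functor} we have $\iota\in\Hom(a(1),a(u))$, $T\in\End(a(u))$ and $m_A\in\Hom(a(u)^{\ot2},a(u))$. Hence $\eta_A=\iota\eta_B$, $E$ and $D$ are intertwiners too. So $\Pi$ exists and vanishes on $I$. It intertwines the comultiplications because $a(u)$ is a representation. Let $V$ be the image of $U$ modulo $I$. We construct an inverse of the map induced by $\Pi$ on the quotient, making repeated use of the following fact: if $S$ is a surjective intertwiner and $S'S$ is an intertwiner, then so is $S'$.

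For $n\geq1$, let $\mu_n:A^{\ot n}\to B\ot B'^{\ot n}$ be the surjection which multiplies the $n$ legs in $B$. Since $m_B^*$ is a bimodule map, we have
$$\mu_2^*\mu_2=(m_A\ot\id)(\id\ot E\ot\id)(\id\ot m_A^*),\qquad\mu_{n+1}^*\mu_{n+1}=(\id_A^{\ot n-1}\ot\mu_2^*\mu_2)(\mu_n^*\mu_n\ot\id_A).$$
Indeed, on the legs in $B'$ all these maps are the identity, and on the legs in $B$ the equalities follow from $(m_B\ot\id)(\id\ot m_B^*)=m_B^*m_B=(\id\ot m_B)(m_B^*\ot\id)$. Thus $\mu_n^*\mu_n\in\End(V^{\ot n})$. If $\mu_n=w_n|\mu_n|$ is the polar decomposition, then $V_n=w_nV^{\ot n}w_n^*$ is unitary and $\mu_n\in\Hom(V^{\ot n},V_n)$. Note that $V_1=V$. We also put $V_0=\iota^*V\iota$, which is a unitary such that $\iota\in\Hom(V_0,V)$.

For $n,l\geq0$ consider the surjection
$$\mu_{n,l}=(m_B\ot\id)\Sigma_{23}:(B\ot B'^{\ot n})\ot(B\ot B'^{\ot l})\to B\ot B'^{\ot n+l}.$$
It belongs to $\Hom(V_n\ot V_l,V_{n+l})$. For $n,l\geq1$ this follows from $\mu_{n,l}(\mu_n\ot\mu_l)=\mu_{n+l}$. The other cases follow from $\mu_{0,l}(\id\ot\mu_l)=\mu_l(m_A(\iota\ot\id_A)\ot\id_A^{\ot l-1})$, from the symmetric formula, and from $\mu_{0,0}=\iota^*m_A(\iota\ot\iota)$.

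Let $\cc(n,l)$ be the space of all $S\in\cL(B'^{\ot n},B'^{\ot l})$ such that $\id_B\ot S\in\Hom(V_n,V_l)$. These spaces are stable under compositions and adjoints. They are stable under tensor products because
$$(\id\ot S\ot S')\mu_{n,n'}=\mu_{l,l'}\big((\id\ot S)\ot(\id\ot S')\big).$$
They contain $\eta_{B'}$ and $m_{B'}$, since $\id\ot\eta_{B'}=\iota$ and $(\id\ot m_{B'})\mu_2=m_A$. Moreover, $\iota^*D\iota=d+\psi'(d'(1))$, so $d\in\End(V_0)$ and $T=D-\iota d\iota^*\in\End(V)$; that is, $d'\in\cc(1,1)$. We conclude that $\Hom(u^{\ot n},u^{\ot l})\subset\cc(n,l)$ for all $n,l$.

As $u$ is self-conjugate, we can choose for each irreducible $\pi$ an isometry $S_\pi\in\Hom(\pi,u^{\ot n_\pi})$, with $n_\pi=0$ and $S_\pi=1$ when $\pi$ is trivial. Put $b(\pi)=(\id\ot S_\pi^*)V_{n_\pi}(\id\ot S_\pi)$. Since $S_\pi S_\pi^*\in\cc(n_\pi,n_\pi)$, this element is unitary and $\id\ot S_\pi\in\Hom(b(\pi),V_{n_\pi})$. For $S\in\Hom(\pi\ot\pi',\pi'')$, the map
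$$(m_B\ot S)\Sigma_{23}=(\id\ot S_{\pi''}^*)\big(\id\ot S_{\pi''}S(S_\pi^*\ot S_{\pi'}^*)\big)\,\mu_{n_\pi,n_{\pi'}}\big((\id\ot S_\pi)\ot(\id\ot S_{\pi'})\big)$$
is a composition of intertwiners. We also have $\eta_B=\iota^*\eta_A\in\Hom(1,V_0)$ and $d\in\End(V_0)$. Hence $a(\pi)\mapsto b(\pi)$ defines a $*$-homomorphism $\Xi$.

Write $u=\sum_iS_i\pi_iS_i^*$. Since $S_iS_{\pi_i}^*\in\cc(n_{\pi_i},1)$, the map $\Xi$ sends $a(u)$ to $\sum_iV(\id\ot S_iS_i^*)=V$. Conversely, $\Pi$ sends $V_n$ to $a(u^{\ot n})$. This is clear for $n=0$, and for $n\geq1$ the surjection $\mu_n$ intertwines $a(u)^{\ot n}$ with both unitaries, by \eqref{functor}. So $\Pi$ sends $b(\pi)$ to $a(\pi)$, and $\Xi$ is the required inverse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twins and connectedness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now introduce the two properties which govern the invariance of $B\ot1$. They depend on a scalar $k$, which reflects the identity
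\begin{equation}\label{shift}
D=(d+k)\ot J'+\id\ot(d'-kJ').
\end{equation}

\begin{deff}
Let $k\in\C$.
\begin{itemize}
\item $X$ \emph{has $k$-twins} if the ranges of $d+k$ and $(d+k)^*$ are both contained in some modular unital $*$-subalgebra $C\neq B$.
\item $Y$ is \emph{$k$-disconnected} if the centralizer of $\psi'$ contains a projection $p\neq0,1$ such that $d'-kJ'$ commutes with $L_p$ and $R_p$.
\end{itemize}
We say that $X$ is \emph{twin-free} if it has no $0$-twins, and that $Y$ is \emph{connected} if it is not $0$-disconnected.
\end{deff}

\begin{example}
In the setting of Example \ref{classical}, $X$ has $k$-twins if and only if there are two vertices whose rows in $d+k$ agree and whose columns agree. If there are no loops, this means that they are joined in both directions with weight $k$ and that no third vertex distinguishes them. The graph $Y$ is $k$-disconnected if and only if its vertices can be divided into two nonempty sets so that all the weights between the two sets are equal to $k$. These are the conditions of \cite{dm09}.
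\end{example}

For undirected tracial quantum graphs, our notion of connectedness is the one of \cite[Definition 3.1]{cgw25}. Another notion of twins, formulated with pairs of quantum group actions, is studied in \cite{bcks25}; we will not use it.

\begin{lemma}\label{omega}
For $v,w\in B'$ put $\Omega(v,w)=[[J',L_v],R_w]=[[J',R_w],L_v]$. Then $\Omega(v,w)=0$ if and only if $v$ or $w$ is a scalar. In particular, $Y$ is $k$-disconnected for at most one value of $k$.
\end{lemma}

\begin{proof}
The two expressions agree because $L_v$ and $R_w$ commute, and they vanish if $v$ or $w$ is a scalar. Suppose that $\Omega(v,w)=0$ with $v,w$ non scalar. We may assume that $\psi'(v)=\psi'(w)=0$. Then
$$0=\Omega(v,w)(v^*)=\psi'(vv^*w)1-\psi'(v^*w)v-\psi'(vv^*)w,$$
so $\psi'(v^*w)v+\psi'(vv^*)w=0$. Thus $w=tv$ with $t\neq0$, and $\psi'(v^*v)+\psi'(vv^*)=0$, which is absurd.

If $Y$ is $k$-disconnected with projection $p$ and $k'$-disconnected with projection $p'$, then $k\Omega(p,p')=[[d',L_p],R_{p'}]=[[d',R_{p'}],L_p]=k'\Omega(p,p')$. Hence $k=k'$.
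\end{proof}

The next lemma gives a substitute for the transposition of two twins. It is the reason for the assumption on $\psi$ in the main theorem.

\begin{lemma}\label{swap}
Assume that $\psi$ is a $\delta$-form and that $X$ has $k$-twins. Then $B$ has a $\psi$-preserving $*$-automorphism $\theta\neq\id$ such that $\theta\circ(d+k)=(d+k)\circ\theta=d+k$.
\end{lemma}

\begin{proof}
Let $C$ be as in the definition. A $\psi$-preserving $*$-automorphism is a unitary operator on $B$, so it is enough to find a nontrivial one which fixes $C$ pointwise. The commutant $C^c$ of $C$ in $B$ is modular. By Remark \ref{masa}, it has a maximal abelian $*$-subalgebra $C_0$ contained in the centralizer. If $C_0$ contains a unitary $w$ which is not central in $B$, we take $\theta=\Ad(w)$.

Otherwise $C_0$ is central in $B$, and $C^c=C_0$ by maximality. The representations $\pi_j:C\to M_{n_j}(\C)$ given by the blocks of $B$ are then irreducible. Since $C\neq B$, two of them are equivalent. After changing the matrix units of one block, we may assume that $\pi_1=\pi_2$. As $C$ is modular, $\Ad(Q_1^{it})$ and $\Ad(Q_2^{it})$ agree on $\pi_1(C)=M_{n_1}(\C)$ for all $t$. Hence $Q_1$ and $Q_2$ are proportional, and they are equal because $\Tr(Q_1^{-1})=\Tr(Q_2^{-1})$. We take for $\theta$ the exchange of the first two blocks.
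\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariance of the degrees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and in the next one, $U\in\cL(A)\ot\cO$ is a quantum symmetry of $X[Y]$ which is a representation of a compact quantum group $\HH$, with $\cO=C(\HH)$, and $\alpha:A\to A\ot\cO$ is the associated action. By Lemma \ref{modular}, $U$ remains a quantum symmetry when the pair $(d,d')$ is replaced by $(d^*,d'^*)$ or by $(\overline d,\overline{d'})$. So everything we prove applies to these pairs as well. The \emph{degrees} of $Y$ are
$$f=d'(1),\qquad g=d'^*(1).$$
The element $D(1)=d(1)\ot1+1\ot f$ is obviously fixed. Our aim is to show that each of its two terms is fixed. We need a special case of a theorem of Ritt \cite{rit29} on quotients of exponential sums, for which we give a direct proof.

\begin{lemma}\label{ritt}
Let $\varphi(s)=\sum_{j=1}^ra_je^{\nu_js}$ and $\chi(s)=\sum_{j=1}^rc_je^{\nu_js}$, where the $\nu_j$ are distinct real numbers, $a_j>0$ and $c_j\in\C$. If $\chi/\varphi$ is entire, then it is constant.
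\end{lemma}

\begin{proof}
Put $M=\max_j|c_j|/a_j$. Then $|\chi(s)/\varphi(s)|\leq2M$ at every point where $|\varphi(s)|\geq\frac12\varphi(\mathrm{Re}\,s)$. This inequality holds when $|\mathrm{Re}\,s|$ is large, since one term of $\varphi$ is then dominant. It also holds on the lines $\mathrm{Im}\,s=\pm t$ whenever $\cos(\nu_jt)\geq\frac12$ for all $j$. By Dirichlet's approximation theorem there are arbitrarily large such $t$. The maximum principle, applied to large rectangles, shows that $\chi/\varphi$ is bounded on $\C$, and we conclude by Liouville's theorem.
\end{proof}

\begin{prop}\label{degrees}
The elements $1\ot f$ and $1\ot g$ are fixed.
\end{prop}

\begin{proof}
By passing to adjoints, it is enough to consider $g$. Let $\cF\subset A$ be the algebra of fixed elements, which is stable under $D$ and $D^*$. Define
$$\cF'=\{y\in B'\,|\,1\ot y\in\cF\},\qquad\fg=\{y\in B'\,|\,x\ot1+1\ot y\in\cF\text{ for some }x\in B\}.$$
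By Lemma \ref{modular}, $\cF'$ is a modular unital $*$-subalgebra. The subspace $\fg$ is self-adjoint, contains $\cF'$ and satisfies $[\fg,\cF']\subset\cF'$. It contains $g$, because $D^*(1)\in\cF$. Let $\fg_0$ be the space of the elements of $\fg$ which commute with $\cF'$. The derivation $[g,\cdot\,]$ of $\cF'$ is inner, so there is $g_0\in\fg_0$ such that $g-g_0\in\cF'$. By Remark \ref{masa}, it suffices to prove that $pg_0\in\C p$ for every minimal projection $p$ of $\cF'$ lying in the centralizer. Fix such a $p$. We claim that
\begin{equation}\label{orth}
\langle py,d'^*(p)\rangle=0\qquad\text{for all }y\in\fg_0\text{ such that }\psi'(py)=0.
\end{equation}

To prove the claim we may assume that $y=y^*$. Choose $x\in B$ with $h=x\ot1+1\ot y\in\cF$, and put
$$\varphi(s)=\psi'(pe^{sy}),\qquad\chi(s)=\langle d'(pe^{sy}),p\rangle\qquad(s\in\C).$$
Decomposing $p$ along the spectral projections of $y$, we see that these functions have the form considered in Lemma \ref{ritt}. For every $s$, the algebra $\cF$ contains
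$$D\big(e^{sh}(1\ot p)\big)\,e^{-sh}=\varphi(s)v(s)+1\ot w(s),$$
where $v(s)=d(e^{sx})e^{-sx}\ot e^{-sy}$ and $w(s)=d'(pe^{sy})e^{-sy}$. Since $\cF\cap(1\ot B')=1\ot\cF'$, there is a linear map $\ell:A\to B'$ such that $\ell(1\ot b)=b$ for all $b\in B'$ and $\ell(\cF)\subset\cF'$. Then $w(s)+\varphi(s)\ell(v(s))\in\cF'$. By minimality of $p$, there is an entire function $c$ such that
$$pw(s)p=c(s)p-\varphi(s)\,p\,\ell(v(s))\,p.$$
As $p$ is in the centralizer and commutes with $y$, we obtain
$$\chi(s)=\psi'\big(pw(s)pe^{sy}\big)=\varphi(s)\Big(c(s)-\psi'\big(p\,\ell(v(s))\,pe^{sy}\big)\Big).$$
So $\chi/\varphi$ is entire, hence constant. The derivative of $\varphi$ at $0$ is $\psi'(py)=0$. Therefore the derivative of $\chi$ at $0$ vanishes, and this is \eqref{orth}.

Now choose $t\in\C$ such that $y=g_0-t$ satisfies $\psi'(py)=0$. We have
$$1\ot\big(d'^*(p)-\psi'(p)g\big)=D^*(1\ot p)-\psi'(p)D^*(1)\in\cF,$$
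so $d'^*(p)=\psi'(p)y+b$ for some $b\in\cF'$. The operator $L_pR_p$ is an orthogonal projection which fixes $py$. Moreover, $pbp\in\C p$ is orthogonal to $py$. Thus \eqref{orth} gives
$$0=\langle py,\psi'(p)py+pbp\rangle=\psi'(p)\langle py,py\rangle.$$
Hence $pg_0=tp$, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A commutation relation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cV$ be the smallest subspace of $B'$ such that
$$\alpha(B\ot1)\subset B\ot\cV\ot\cO.$$
It is self-adjoint and contains $1$, and $B\ot1$ is invariant exactly when $\cV=\C1$. It is also the smallest subspace such that $B\ot\cV$ contains the invariant subspace generated by $B\ot1$. Hence it is modular, by Lemma \ref{modular}. In this section we study the commutators of $d'$ with the elements of $\cV$. The idea is to compare the decomposition $D=\iota d\iota^*+T$ with its conjugate by $U$, and to average over two commuting copies of $B$.

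\begin{notaz}
We represent $\cO$ faithfully and unitally on a Hilbert space $K$ and work on $\cH=A\ot K$. For $S\in\cL(A)$ we write $\widetilde S=USU^*$. We put $P=1-E$ and, for $x\in B$,
$$\lambda(x)=UL_{x\ot1}U^*,\qquad r(x)=R_{x\ot1}.$$
By \eqref{left}, the $*$-algebras $\lambda(B)$ and $r(B)$ commute. Let $\cM\subset\cL(\cH)$ be the commutant of their union. The operators $E,P,T$ commute with $r(B)$, while $\tE,\tP,\tT$ commute with $\lambda(B)$. We fix an orthonormal basis $(b_i)$ of $B$ with $b_1=1$ and define two commuting maps on $\cL(\cH)$ by
$$\Phi(S)=\sum_ir(b_i)Sr(b_i)^*,\qquad\Psi(S)=\sum_i\lambda(b_i)S\lambda(b_i)^*.$$
Clearly $\Phi$ is a bimodule map over the commutant of $r(B)$, and $\Psi$ is a bimodule map over the commutant of $\lambda(B)$. Finally, we introduce the positive operators
$$N=\Psi(P),\qquad\tN=\Phi(\tP).$$
(Here $\tN$ is only a name; it does not stand for $UNU^*$.)
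\end{notaz}

\begin{lemma}\label{average}
The following holds.
\begin{enumerate}
\item If $S$ commutes with $\lambda(B)$, then $\Phi(S)\in\cM$. If $S$ commutes with $r(B)$, then $\Psi(S)\in\cM$.
\item $\Psi(E)=\Phi(\tE)$.
\item $N,\tN\in\cM$, and $\tN-N$ commutes with $\cM$.
\item There is $\kappa>0$ such that $P\leq N\leq\kappa\tN$ and $\tN\leq\kappa N$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. For every $G\in\cL(B)$ we have $\sum_iG(b_i)\ot\overline{b_i}=\sum_ib_i\ot\overline{G^*(b_i)}$ in $B\ot\overline B$. Taking $G=R_x$ and $x'=\nabla(x^*)$, we get
$$r(x)\Phi(S)=\sum_ir(b_ix)Sr(b_i)^*=\sum_ir(b_i)Sr(b_ix')^*=\Phi(S)r(x')^*=\Phi(S)r(x).$$
So $\Phi(S)$ always commutes with $r(B)$, and it commutes with $\lambda(B)$ when $S$ does. For $\Psi$ we use $G=L_x$.

$(2)$. We have $E=\sum_iR_{b_i\ot1}J_AR_{b_i\ot1}^*=\sum_iL_{b_i\ot1}J_AL_{b_i\ot1}^*$, and $J_A$ commutes with $U$. Hence $E=\Phi(J_A)$ and $\tE=\Psi(J_A)$. The assertion follows, since $\Phi$ and $\Psi$ commute.

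$(3)$. The first part is a consequence of $(1)$. By $(2)$ and \eqref{index}, $\tN-N=\Phi(1)-\Psi(1)=r(z)-\lambda(z)$, which commutes with $\cM$.

$(4)$. We have $P\leq N$ because $b_1=1$. If $\psi$ is a $\delta$-form, the formula in $(3)$ gives $N=\tN$. We reduce the general case to this one. For $\xi\in\cH$ and $\cH_0=B\ot1\ot K$, we have
$$\langle N\xi,\xi\rangle=\sum_i\mathrm{dist}\big(\lambda(b_i)^*\xi,\cH_0\big)^2,\qquad\langle\tN\xi,\xi\rangle=\sum_i\mathrm{dist}\big(r(b_i)^*\xi,U\cH_0\big)^2.$$
Let $z$ and $z'$ be the central elements \eqref{index} for $\psi$ and $\psi'$. Replace the two states by the normalizations of $\psi(z\,\cdot)$ and $\psi'(z'\,\cdot)$. Since $U$ commutes with $m_Am_A^*=L_{z\ot z'}$, it is still unitary for the new scalar product, and the relations on $m_A$ and $\eta_A$ are unchanged. So the construction of $N$ and $\tN$, which does not involve $D$, applies to the new states, and the two new operators are equal. The subspaces $\cH_0$, $U\cH_0$ and the algebras $\lambda(B)$, $r(B)$ have not changed. The norm of $\cH$ has been replaced by an equivalent norm, and the bases $(\lambda(b_i)^*)$, $(r(b_i)^*)$ of these algebras by other bases. Hence each of the two quadratic forms above is bounded from above and from below by positive multiples of its new version.
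\end{proof}

\begin{prop}\label{commutation}
For every $v\in\cV$ one has
$$(1-J')[d',L_v](1-J')=0\qquad\text{and}\qquad(1-J')[d',R_v](1-J')=0.$$
\end{prop}

\begin{proof}
By Lemma \ref{average} $(1)$, the operators
$$\beta_l=\Psi(PT),\qquad\beta_r=\Psi(TP),\qquad\gamma_l=\Phi(\tP\tT),\qquad\gamma_r=\Phi(\tT\tP)$$
belong to $\cM$. Since $P\iota=0$, we have $PD=PT$ and $DP=TP$. As $U$ commutes with $D$, we also have $\tP D=\tP\tT$ and $D\tP=\tT\tP$. Computing $PD\tP$ and $\tP DP$ in two ways, we find
$$P\tT\tP=PT\tP,\qquad\tP\tT P=\tP TP.$$
We apply $\Phi$ to these equalities, and then $\Psi$ to the result. This gives successively
\begin{align}
P\gamma_r&=PT\tN,&\gamma_lP&=\tN TP,\label{once}\\
N\gamma_r&=\beta_l\tN,&\gamma_lN&=\tN\beta_r.\label{twice}
\end{align}

Next, $TE=L_{1\ot f}E$ and $T^*E=L_{1\ot g}E$, so $TP-PT=EL_{1\ot g}^*-L_{1\ot f}E$. By Proposition \ref{degrees} and \eqref{left}, the operators $L_{1\ot f}$ and $L_{1\ot g}$ commute with $U$. They also commute with the left and right multiplications by $B\ot1$, so they belong to $\cM$. Lemma \ref{average} $(2)$ then yields
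\begin{equation}\label{rho}
\gamma_r-\gamma_l=\beta_r-\beta_l.
\end{equation}

We claim that $\Theta=\tN\gamma_r-\gamma_l\tN$ is zero. The operators $N$ and $\tN$ commute by Lemma \ref{average} $(3)$. From \eqref{twice} and \eqref{rho} we get
$$N\tN\gamma_r=\tN\beta_l\tN=\gamma_lN\tN-\tN(\gamma_r-\gamma_l)\tN.$$
Therefore
$$N\Theta+\Theta\tN=(\tN-N)\gamma_l\tN-\gamma_l(\tN-N)\tN=0,$$
again by Lemma \ref{average} $(3)$. It follows that $N^2\Theta=\Theta\tN^2$ and, by positivity, that $N\Theta=\Theta\tN$. Hence $N\Theta=0=\Theta\tN$. By Lemma \ref{average} $(4)$, $N$ and $\tN$ have the same kernel. If $q$ is the projection onto this kernel, then $\Theta=q\Theta q$, and $q\Theta q=0$ by the definition of $\Theta$. This proves the claim.

For $\eps>0$ let $G_\eps=(\tN+\eps)^{-1}\in\cM$. The claim implies that
$$\gamma_rG_\eps-G_\eps\gamma_l=\eps\,G_\eps(\gamma_r-\gamma_l)G_\eps.$$
Let $x\in B$. We multiply this equality by $P$ on the left and by $\lambda(x)P$ on the right. Using \eqref{once} and the fact that $\lambda(x)$ commutes with $\cM$, we obtain
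\begin{equation}\label{approx}
PT\lambda(x)\,(\tN G_\eps P)-(\tN G_\eps P)^*\,\lambda(x)TP=(\sqrt\eps\,G_\eps P)^*(\gamma_r-\gamma_l)\lambda(x)(\sqrt\eps\,G_\eps P).
\end{equation}
Since $P\leq\kappa\tN$, Douglas' factorization lemma gives a bounded operator $W$ with $P=\tN^{1/2}W$. The functions $t\mapsto\sqrt{\eps t}/(t+\eps)$ are bounded by $\frac12$ on $[0,\infty)$ and tend pointwise to $0$ as $\eps\to0$. Hence $\sqrt\eps\,G_\eps P$ is uniformly bounded and tends strongly to $0$, and $\tN G_\eps P=P-\eps G_\eps P$ tends to $P$ in norm. Taking the weak limit in \eqref{approx}, we find
$$P[T,\lambda(x)]P=0.$$

Put $\Gamma(v)=(1-J')[d',L_v](1-J')$ for $v\in B'$. By \eqref{left}, the last equality reads $(L\ot\Gamma\ot\id)(\alpha(x\ot1))=0$. Since $L$ is injective, $\alpha(B\ot1)\subset B\ot\ker\Gamma\ot\cO$. So $\cV\subset\ker\Gamma$, which is the first relation. To get the second one, we apply the first one to $\overline{d'}$ and $v^*$ and take conjugates, using $\overline{J'}=J'$ and $\overline{L_{v^*}}=R_v$.
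\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quantum automorphism group $\Ga(X[Y])$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the main theorem. Throughout this section, $U$ is the fundamental representation of $\Ga(X[Y])$, and $\alpha$, $\cO$, $\cV$ refer to it. We first describe what happens when $B\ot1$ is not invariant.

\begin{prop}\label{splitting}
Assume that $B\ot1$ is not invariant. Then there is $k\in\C$ such that $X$ has $k$-twins and $Y$ is $k$-disconnected. For this $k$, both terms of the decomposition \eqref{shift} belong to $\End(U)$.
\end{prop}

\begin{proof}
Let $\Lambda=L_f-d'$ be the Laplacian of $Y$. The fixed element $1\ot f$ commutes with $B\ot1$, so $1\ot f\ot1$ commutes with $\alpha(B\ot1)$. Thus $f$ commutes with $\cV$. We first show that
\begin{equation}\label{lap}
[d',L_v]=[J',L_{\Lambda(v)}],\qquad[d',R_v]=[J',R_{\Lambda(v)}]\qquad(v\in\cV).
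\end{equation}
By Proposition \ref{commutation}, we can write $[d',L_v]=L_xJ'+J'L_y$ with $x,y\in B'$. For $b\in B'$, the operator $R_b[d',L_v]=[R_bd',L_v]$ is a commutator, so its trace $\psi'(xb)+\psi'(yb)$ vanishes. Hence $x=-y$ and $[d',L_v]=[J',L_y]$. Evaluating at $1$, we get $d'(v)-vf=\psi'(y)1-y$. So $y-\Lambda(v)$ is a scalar, and the first formula follows. The second one is obtained in the same way, by exchanging left and right.

The operator $L_{1\ot f}-D=\id\ot\Lambda-d\ot J'$ belongs to $\End(U)$ and maps $x\ot1$ to $-d(x)\ot1$. Therefore
\begin{equation}\label{orbit}
(\id\ot\Lambda\ot\id)\alpha(x\ot1)+\alpha(d(x)\ot1)\in B\ot1\ot\cO\qquad(x\in B).
\end{equation}
In particular $\Lambda(\cV)\subset\cV$. Since $\Lambda(1)=0$, the Laplacian induces an operator on $\cV/\C1$, and this space is nonzero by assumption. So there are $k\in\C$ and a non scalar $w\in\cV$ such that $\Lambda(w)-kw\in\C1$. By \eqref{lap}, for every $v\in\cV$ we have
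$$\Omega(\Lambda(v),w)=[[d',L_v],R_w]=[[d',R_w],L_v]=\Omega(v,\Lambda(w))=k\,\Omega(v,w).$$
Lemma \ref{omega} now shows that
\begin{equation}\label{scalar}
\Lambda(v)-kv\in\C1\qquad\text{for all }v\in\cV.
\end{equation}

By \eqref{lap} and \eqref{scalar}, $d'-kJ'$ commutes with $L_v$ and $R_v$ for all $v$ in the algebra generated by $\cV$. This is a modular unital $*$-subalgebra different from $\C1$. By Remark \ref{masa}, $Y$ is $k$-disconnected.

Let $C=\{x\in B\,|\,\alpha(x\ot1)\in B\ot1\ot\cO\}$. It is a proper unital $*$-subalgebra of $B$. Since $C\ot1$ is the largest invariant subspace of $B\ot1$, it is modular by Lemma \ref{modular}. By \eqref{orbit} and \eqref{scalar}, the range of $d+k$ is contained in $C$. The same argument for the pair $(d^*,d'^*)$ gives $k'\in\C$ such that the range of $d^*+k'$ is contained in $C$ and $d'^*-k'J'$ commutes with all $L_v$, $v\in\cV$. But $\cV$ is self-adjoint, so $d'^*-\overline kJ'$ also commutes with these operators. As $[J',L_w]\neq0$, we have $k'=\overline k$. Hence $X$ has $k$-twins.

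Finally, let $E_C\in\End(U)$ be the projection onto $C\ot1$. Since $d+k$ vanishes on $C^\perp$, we have $(d+k)\ot J'=(D-L_{1\ot f}+k)E_C$. So this operator is in $\End(U)$, and so is the other term of \eqref{shift}.
\end{proof}

\begin{theorem}\label{main}
Let $X=(B,\psi,d)$ and $Y=(B',\psi',d')$ be finite quantum graphs. Consider the following assertions.
\begin{enumerate}
\item There is no $k\in\C$ such that $X$ has $k$-twins and $Y$ is $k$-disconnected.
\item The canonical morphism $\Pi$ is an isomorphism of compact quantum groups
$$\Ga(X[Y])\cong\Ga(Y)\wr_*\Ga(X).$$
\end{enumerate}
Then $(1)$ implies $(2)$. If $\psi$ is a $\delta$-form, the two assertions are equivalent.
\end{theorem}

\begin{proof}
If $(1)$ holds, then $B\ot1$ is invariant by Proposition \ref{splitting}, and $(2)$ follows from Theorem \ref{stabilizer}.

Assume now that $\psi$ is a $\delta$-form, that $X$ has $k$-twins and that $Y$ is $k$-disconnected, with projection $p$. Let $\theta$ be given by Lemma \ref{swap}. By Theorem \ref{stabilizer}, it is enough to construct a quantum symmetry of $X[Y]$ which does not commute with $E$. Put
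$$p_0=1-p,\qquad p_1=p,\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The element $W=1\ot p_0\ot1+1\ot p_1\ot s$ is a self-adjoint unitary of $A\ot M_2(\C)$. Define a unital $*$-homomorphism $\beta:A\to A\ot M_2(\C)$ by
$$\beta(x\ot y)=W\big(x\ot y\ot e+\theta(x)\ot y\ot(1-e)\big)W.$$
The corresponding element of $\cL(A)\ot M_2(\C)$ is
$$V=\sum_{i,j=0}^1\Big(\id\ot L_{p_i}R_{p_j}\ot s^ies^j+\theta\ot L_{p_i}R_{p_j}\ot s^i(1-e)s^j\Big).$$
Since $p$ is in the centralizer, the $L_{p_i}R_{p_j}$ are orthogonal projections with sum $\id$. For all $i,j$, the element $\id\ot s^ies^j+\theta\ot s^i(1-e)s^j$ is unitary. Hence $V$ is unitary. The relations on $m_A$ and $\eta_A$ hold because $\beta$ is a unital homomorphism.

The unitary $V$ commutes with $\id\ot(d'-kJ')$, by the choice of $p$. Let $S=(d+k)\ot J'$. We have $\theta\circ(d+k)=(d+k)\circ\theta=d+k$, and $L_{p_i}R_{p_j}J'=0=J'L_{p_i}R_{p_j}$ for $i\neq j$. It follows that $VS=S=SV$. By \eqref{shift}, $V$ is a quantum symmetry of $X[Y]$. On the other hand,
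$$\beta(x\ot1)=x\ot1\ot e+\theta(x)\ot1\ot(1-e)+(x-\theta(x))\ot p\ot(1-2e)$$
is not in $B\ot1\ot M_2(\C)$ when $\theta(x)\neq x$. So $V$ does not commute with $E$.
\end{proof}

\begin{remark}
In contrast with the case of classical graphs, the additional symmetries cannot always be found among the automorphisms of $A$. If $B=\C^2$ and $B'=M_n(\C)$, then $B\ot1$ is the centre of $A$, and every automorphism preserves it.
\end{remark}

The operators most often used as quantum graphs are the quantum adjacency matrices (see \cite{mrv18}). With our normalization they satisfy $m_B(d\ot d)m_B^*=\delta d$, where $\psi$ is a $\delta$-form. Put $X^c=(B,\psi,\delta J_B-\id-d)$; when there are no loops, this is the complement of $X$. In this setting only two values of $k$ occur, and we recover the original wording of Sabidussi's criterion.

\begin{cor}\label{sabidussi}
Let $\psi$ be a $\delta$-form and $\psi'$ a $\delta'$-form, and assume that $m_{B'}(d'\ot d')m_{B'}^*=\delta'd'$. The canonical morphism gives an isomorphism
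$$\Ga(B\ot B',\psi\ot\psi',d\ot\delta'J'+\id\ot d')\cong\Ga(Y)\wr_*\Ga(X)$$
if and only if both of the following conditions hold:
\begin{enumerate}
\item $Y$ is connected or $X$ is twin-free;
\item $Y^c$ is connected or $X^c$ is twin-free.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem \ref{main} to $X$ and $Y_1=(B',\psi',d'/\delta')$. Suppose that $Y_1$ is $k$-disconnected, with projection $p$. Then $L_{1-p}d'L_p=k\delta'L_{1-p}J'L_p$. Since $m_{B'}$ and $m_{B'}^*$ are left module maps and $m_{B'}(J'\ot d')m_{B'}^*=d'$, we get
$$\delta'L_{1-p}d'L_p=m_{B'}(L_{1-p}d'L_p\ot d')m_{B'}^*=k\delta'L_{1-p}d'L_p.$$
As $L_{1-p}J'L_p\neq0$, it follows that $k^2=k$. The value $k=0$ gives the first condition. The value $k=1$ gives the second one, because the identity commutes with all the multiplications and the range of $J_B$ lies in every unital subalgebra.
\end{proof}

For classical simple graphs, Corollary \ref{sabidussi} is the main theorem of \cite{adkrz24}. The first part of the next corollary extends Bichon's formula for disjoint unions \cite{bic04} to copies of a quantum graph indexed by a finite quantum space. The second part computes $\Ga(X[Y])$ for a family of products for which assertion $(1)$ of Theorem \ref{main} fails. For classical graphs, results of this kind are in \cite{dm09,adkrz24}.

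\begin{cor}
Let $Y_0$ be a connected finite quantum graph and let $X_0$ be a twin-free one.
\begin{enumerate}
\item For every edgeless quantum graph $Z=(B,\psi,0)$ one has $\Ga(Z[Y_0])\cong\Ga(Y_0)\wr_*\Ga(B,\psi)$.
\item Let $Z_i=(B_i,\psi_i,0)$ with $\dim B_i\geq2$, for $i=1,2$. If $X=X_0[Z_1]$ and $Y=Z_2[Y_0]$, then
$$\Ga(X[Y])\cong\big(\Ga(Y_0)\wr_*\Ga(B_1\ot B_2,\psi_1\ot\psi_2)\big)\wr_*\Ga(X_0).$$
\end{enumerate}
\end{cor}

\begin{proof}
$(1)$. For $k\neq0$ the operator $k\,\id$ is surjective, so $Z$ has no $k$-twins. Hence Theorem \ref{main} applies.

$(2)$. Let $Z=Z_1[Z_2]=(B_1\ot B_2,\psi_1\ot\psi_2,0)$. By associativity, $X[Y]=X_0[Z[Y_0]]$. The quantum graph $Z[Y_0]$ is $0$-disconnected, so by Lemma \ref{omega} it is not $k$-disconnected for $k\neq0$. We apply Theorem \ref{main} to $X_0$ and $Z[Y_0]$, and then $(1)$.
\end{proof}

\begin{remark}
The implication $(2)\Rightarrow(1)$ of Theorem \ref{main} fails for general states, and no decidable criterion can replace $(1)$. Let $\Gamma_1,\Gamma_2$ be connected simple graphs. Let $Y$ be their disjoint union, with the state for which each vertex of $\Gamma_2$ weighs twice as much as each vertex of $\Gamma_1$. Let $X=(\C^2,\psi,0)$, with weights $\frac13$ and $\frac23$. Then $X$ has $0$-twins and $Y$ is $0$-disconnected. The components of $X[Y]$ are $\Gamma_1,\Gamma_2,\Gamma_1,\Gamma_2$, with vertex weights in the ratio $1:2:2:4$. The intertwiner $m_Am_A^*$ separates the three weights, so $\Ga(X[Y])$ is the free product of the quantum automorphism groups of $\Gamma_1$, $\Gamma_2\sqcup\Gamma_1$ and $\Gamma_2$. Hence $B\ot1$ is invariant if and only if no quantum orbit of $\Gamma_2\sqcup\Gamma_1$ meets both components. By \cite[Theorem 4.5]{lmr20}, this means that $\Gamma_1$ and $\Gamma_2$ are not quantum isomorphic. Quantum isomorphism of graphs is undecidable \cite{amrssv19}, and passing to complements reduces it to the connected case.
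\end{remark}

\begin{remark}
Let $d'=0$ and $\dim B'\geq2$, so that $Y$ is $k$-disconnected exactly for $k=0$. Theorem \ref{stabilizer} presents $\Ga(B',\psi')\wr_*\Ga(B,\psi,d)$ as the quantum subgroup of $\Ga(B\ot B',\psi\ot\psi')$ for which $d\ot J'$ and $\id\ot J'$ are both intertwiners. In the arXiv version of \cite[Theorem 8.2]{fp16}, only the first of these relations is stated, although the proof uses both. Theorem \ref{main} shows that, when $\psi$ is a $\delta$-form, the second relation can be omitted if and only if $(B,\psi,d)$ is twin-free. This is the case when $d$ is invertible, but not when $d=0$ and $\dim B\geq2$.
\end{remark}

\end{document}
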